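\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tetra}{Tetra}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Rp}{\mathbb R^{+}_{n}}
\newcommand{\sixj}{\begin{Bmatrix}\alpha&\beta&\gamma\\ \delta&\epsilon&\phi\end{Bmatrix}}

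\begin{document}

\title[A short proof of the tetrahedral Horn inequalities]
{A short proof of the $6j$ inequalities for\\ the tetrahedral Horn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horn's problem asks how the eigenvalues of Hermitian matrices $A$, $B$ and $A+B$ are related. Its tetrahedral version asks the same about $A$, $B$, $D$, $A+B$, $B+D$ and $A+B+D$. Alekseev, Christandl and Fraser characterized these eigenvalues by inequalities between Schur polynomials, with norms of $U(n)$ $6j$ symbols as coefficients, and bounded the error made by checking only the inequalities of degree $k$.

We give a short proof of their theorem, with the same constant. Square roots of $A$, $B$ and $D$ are placed in one vector. The Schur polynomials in the inequalities then appear as squared lengths of projections of its $k$th tensor power, and adding two matrices amounts to restricting to a subgroup. The same estimates yield the dichotomy between polynomial and exponential decay of $6j$ symbols.
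\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{The Horn problem}
Which triples of spectra belong to $n\times n$ Hermitian matrices $A$, $B$ and $A+B$? Horn \cite{Horn} conjectured that a recursively defined list of linear inequalities, together with the additivity of the trace, decides this question. The conjecture was proved through the work of Klyachko \cite{Kly} and of Knutson and Tao \cite{KT}; see \cite{MPW} for a recent treatment.

\subsubsection*{The tetrahedral Horn problem}
Three Hermitian matrices $A,B,D$ span a tetrahedron whose other edges are
\[
 C=A+B,\qquad F=B+D,\qquad E=A+B+D .
\]
Let $\Tetra(n)$ be the set of sextuples $t=(a,b,c,d,e,f)$ that arise as the non-increasingly ordered spectra of $(A,B,C,D,E,F)$. For $n=2$, describing this set amounts to describing the edge lengths of Euclidean tetrahedra, and already there the answer is not convex. Writing $\Tr x=\sum_i x_i$, every $t\in\Tetra(n)$ satisfies the \emph{trace conditions}
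\[
 \Tr c=\Tr a+\Tr b,\qquad \Tr f=\Tr b+\Tr d,\qquad \Tr e=\Tr a+\Tr b+\Tr d .
\]
Let $\Rp$ be the set of vectors $x_1\ge\dots\ge x_n\ge0$. Since multiples of the identity can be added to $A,B,D$, it is enough to describe $\Tetra^+(n)=\Tetra(n)\cap(\Rp)^6$. Matrices with spectra in a compact set form a compact set, so $\Tetra(n)$ is closed and is the zero set of the continuous function
\[
 \dist(t)=\min_{t'\in\Tetra(n)}\bigl(\norm{a-a'}_1^2+\norm{b-b'}_1^2+\dots+\norm{f-f'}_1^2\bigr)^{1/2}.
\]

\subsubsection*{Our contributions}
We give a simpler proof of the solution found by Alekseev, Christandl and Fraser \cite{ACF}. Throughout, a \emph{diagram} is a Young diagram with at most $n$ rows. A diagram $\lambda$ has $\abs\lambda$ boxes, hook product $H_\lambda$ and Schur polynomial $s_\lambda$, and it labels an irreducible representation $V_\lambda$ of $U(n)$. Put $\vp_\lambda=s_\lambda/H_\lambda$. For a sextuple of diagrams $\Lambda=(\alpha,\beta,\gamma,\delta,\epsilon,\phi)$, let
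\[
 J(\Lambda)=\left\lVert\sixj\right\rVert_\infty
\]
be the operator norm of the $6j$ symbol of $U(n)$, whose definition is recalled in Section~\ref{sec:rep}.

\begin{thm}[{\cite[Theorem 1]{ACF}}]\label{thm:main}
Suppose that $t=(a,b,c,d,e,f)\in(\Rp)^6$ obeys the trace conditions. Then $t\in\Tetra^+(n)$ if and only if
\begin{equation}\label{eq:main}
 \vp_\alpha(a)^{2/3}\,\vp_\beta(b)\,\vp_\delta(d)^{2/3}
 \le\sum_{\gamma,\epsilon,\phi}J(\Lambda)\,
 \bigl(\vp_\gamma(c)\,\vp_\epsilon(e)\,\vp_\phi(f)\bigr)^{1/3}
\end{equation}
for all diagrams $\alpha,\beta,\delta$. If, for a single $k\ge1$, \eqref{eq:main} holds whenever $\abs\alpha+\abs\beta+\abs\delta=k$, then
\begin{equation}\label{eq:dist}
 \dist(t)\le 6\sqrt3\,n\,\sqrt{\frac{\ln(k+1)}{k}}\;\Tr e .
\end{equation}
\end{thm}

The second theorem of \cite{ACF} follows from the same estimates with little extra work. Here $\rank e$ is the number of non-zero entries of $e$.

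\begin{thm}[{\cite[Theorem 2]{ACF}}]\label{thm:asym}
Let $t\in(\Rp)^6$ with $\Tr e>0$.
\begin{enumerate}
\item If $t\in\Tetra^+(n)$, there are sextuples $\Lambda_k$ with $\abs{\alpha_k}+\abs{\beta_k}+\abs{\delta_k}=k$ such that $\Lambda_k/k\to t/\Tr e$ and $J(\Lambda_k)\ge(k+1)^{-6\rank e}$.
\item If $t\notin\Tetra^+(n)$ and $\Lambda_k/k\to t/\Tr e$, then $J(\Lambda_k)\le\exp(-\kappa k)$ for some $\kappa>0$ and all large $k$.
\end{enumerate}
\end{thm}

\subsubsection*{Methods}
The original proof passes from $A$ and $B$ to $A+B$ by a non-commutative binomial theorem, proved using the action of the symmetric group. It then carries this information through auxiliary trace functions of two and three matrices, their partial sums, and an operator Cauchy--Schwarz inequality. We replace this apparatus by one vector. For $u=(A^{1/2},B^{1/2},D^{1/2})$ and $g=(g_1,g_2,g_3)\in U(n)^3$,
\[
 \ip{u^{\ot k}}{g\,u^{\ot k}}=(\Tr g_1A+\Tr g_2B+\Tr g_3D)^k .
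\]
Setting $g_1=g_2$ adds $A$ to $B$, and setting $g_2=g_3$ adds $B$ to $D$. The Schur polynomials of all six matrices can therefore be read off from the isotypic components of $u^{\ot k}$. The necessity of \eqref{eq:main} then comes down to the fact that projecting onto a smaller subspace gives a shorter vector.

For sufficiency we bound each term of \eqref{eq:main} and add up the bounds. No optimal diagrams have to be selected. The comparison with multinomial distributions, the estimate of hook products and Weyl's dimension formula also drop out of the proof of Theorem~\ref{thm:main}: the constant $6\sqrt3\,n$ comes from one count of tableaux.

\subsubsection*{Related works}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{ACF}, and we keep its broad plan. That plan is to expand the identity in products of two projections for necessity, and for sufficiency to average over conjugacy classes and compare spectra through their Bhattacharyya coefficient. The use of two projections and an average goes back to Christandl, \c Sahino\u glu and Walter \cite{CSW}, who embedded the problem in a quantum marginal problem. As noted in \cite{ACF}, their work implicitly contains Theorem~\ref{thm:asym}. For $SU(2)$, much finer asymptotics were proved by Roberts \cite{Rob}. Multiplicative and tropical versions of the problem are studied in \cite{ABGL}.

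Our individual tools also have precedents. Christandl \cite{Chr} treated Horn's problem with tensor powers of purifications of $A$ and $B$. Writing non-negative matrices as $uu^*$ is the usual way to make Horn's problem a moment map problem for a linear representation \cite[Example 13]{BV}, and isotypic components of tensor powers are studied in general in \cite{BCV,FW}. Lemma~\ref{lem:iso} is a form of the distribution that underlies spectrum estimation \cite{KW}. Lemma~\ref{lem:sep} is a variant of the eigenvalue separation bound of \cite{ACF}. Its proof uses the leading monomial of a Schur polynomial, as in \cite{HM,CM}, and a classical inequality between statistical distances \cite{FG}.

\subsubsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation and proves two lemmas. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:asym} deduces Theorem~\ref{thm:asym}. No result of \cite{ACF} is assumed.

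\section{Background material}\label{sec:background}

Besides Schur's lemma and Schur orthogonality, we use the following textbook facts \cite[Chapter 7 and its Appendix 2]{Sta}. The representation $\pi_\lambda$ on $V_\lambda$ extends multiplicatively to $\Mat_n(\mathbb C)$, and $\Tr\pi_\lambda(X)$ is $s_\lambda$ evaluated at the eigenvalues of $X$. We accordingly let $\vp_\lambda$ take matrices as arguments. Frobenius's identity, combined with the hook length formula, reads
\begin{equation}\label{eq:frob}
 \sum_{\abs\lambda=k}k!\,\vp_\lambda(X)=(\Tr X)^k .
\end{equation}
Finally, $s_\lambda(x)=\sum_T\prod_{(i,j)\in\lambda}x_{T(i,j)}$, where $T$ runs over the semistandard tableaux of shape $\lambda$ with entries in $\{1,\dots,n\}$. Their number is $N_\lambda=\dim V_\lambda$. Such a tableau is determined by how often each symbol occurs in each row, so
\begin{equation}\label{eq:count}
 L_k:=\sum_{\abs\lambda\le k}N_\lambda\le(k+1)^{n^2}.
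\end{equation}

\subsection{Representation theory}\label{sec:rep}
The space $V=V_\alpha\ot V_\beta\ot V_\delta$ is an irreducible representation of $G=U(n)^3$. With $C_{\mu\nu}^\lambda=\Hom_{U(n)}(V_\lambda,V_\mu\ot V_\nu)$, the two ways of bracketing it give orthogonal decompositions
\[
 V=\bigoplus_{\gamma,\epsilon}C_{\alpha\beta}^\gamma\ot C_{\gamma\delta}^\epsilon\ot V_\epsilon
  =\bigoplus_{\phi,\epsilon}C_{\alpha\phi}^\epsilon\ot C_{\beta\delta}^\phi\ot V_\epsilon .
\]
Let $P=P_{\gamma\epsilon}$ and $Q=Q_{\phi\epsilon}$ be the orthogonal projections onto the summands. The $6j$ symbol is the map between multiplicity spaces which, tensored with $\id_{V_\epsilon}$, gives $Q\colon\im P\to\im Q$. Both $\sum_\gamma P$ and $\sum_\phi Q$ project onto the $\epsilon$-isotypic subspace of $V$. Hence
\begin{equation}\label{eq:PQ}
 J(\Lambda)=\norm{PQ}_\infty,\qquad \sum_{\gamma,\epsilon,\phi}PQ=\id_V .
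\end{equation}
We say that $\Lambda$ has \emph{degree} $k$ if
\[
 \abs\gamma=\abs\alpha+\abs\beta,\qquad \abs\phi=\abs\beta+\abs\delta,\qquad \abs\epsilon=\abs\alpha+\abs\beta+\abs\delta=k .
\]
If $\Lambda$ has no degree then $PQ=0$, so we omit such $\Lambda$ from all sums.

\subsection{Probability measures}
Let $\lambda=(\lambda^1,\dots,\lambda^r)$ be a tuple of diagrams and $X=(X_1,\dots,X_r)$ a tuple of matrices or spectra. We write $\abs\lambda=\sum_j\abs{\lambda^j}$ and $\Tr X=\sum_j\Tr X_j$. The tuple $\lambda$ labels the irreducible representation $V_\lambda=\bigotimes_jV_{\lambda^j}$ of $U(n)^r$, of dimension $N_\lambda=\prod_jN_{\lambda^j}$. Define $p_\lambda(X)=\abs\lambda!\,\prod_j\vp_{\lambda^j}(X_j)$. By \eqref{eq:frob} and the multinomial theorem,
\begin{equation}\label{eq:sum}
 \sum_{\abs\lambda=k}p_\lambda(X)=(\Tr X)^k .
\end{equation}
For non-negative spectra of total trace one, this is a probability measure on the tuples of size $k$. Inner products are linear in the second argument.

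\begin{lem}\label{lem:iso}
Let $\psi$ be a vector in a finite-dimensional unitary representation of $U(n)^r$, and suppose that $\ip{\psi}{g\psi}=(\sum_j\Tr g_jX_j)^k$ for all $g\in U(n)^r$. If $\abs\lambda=k$, then the $\lambda$-isotypic component $\psi_\lambda$ of $\psi$ satisfies $\norm{\psi_\lambda}^2=p_\lambda(X)$.
\end{lem}

\begin{proof}
By \eqref{eq:sum}, $\sum_\mu\ip{\psi_\mu}{g\psi_\mu}=\sum_{\abs\mu=k}p_\mu(g_1X_1,\dots,g_rX_r)$. On each side, the term indexed by $\mu$ is a linear combination of matrix coefficients of $V_\mu$. By Schur orthogonality the two sides agree term by term. Now set $g=1$.
\end{proof}

\begin{lem}\label{lem:sep}
If $x,y\in(\Rp)^r$ satisfy $\Tr x=\Tr y=1$ and $\abs\lambda=k$, then
\[
 p_\lambda(x)\,p_\lambda(y)\le N_\lambda^2\,\exp\bigl(-\tfrac k4\norm{x-y}_1^2\bigr).
\]
\end{lem}

\begin{proof}
The entries in row $i$ of a semistandard tableau are at least $i$, and one tableau has equality throughout. Thus $x^\lambda\le\prod_js_{\lambda^j}(x_j)\le N_\lambda x^\lambda$, where $x^\lambda$ is the monomial with exponents $\lambda$. Let $z=\sqrt{xy}$, entry by entry. Since $x^\lambda y^\lambda=(z^\lambda)^2$, these bounds and \eqref{eq:sum} give
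\[
 p_\lambda(x)\,p_\lambda(y)\le N_\lambda^2\,p_\lambda(z)^2\le N_\lambda^2\,(\Tr z)^{2k}.
\]
By Cauchy--Schwarz, $\norm{x-y}_1^2\le\norm{\sqrt x-\sqrt y}_2^2\,\norm{\sqrt x+\sqrt y}_2^2=4-4(\Tr z)^2$. Therefore $(\Tr z)^2\le\exp(-\norm{x-y}_1^2/4)$.
\end{proof}

\section{Inequalities for tetrahedral eigenvalues}\label{sec:proof}

For $\Lambda$ of degree $k$ and $t\in(\Rp)^6$, put
\[
 w(t)=p_{\alpha\beta\delta}(a,b,d),\qquad
 M(t)=\bigl(p_{\gamma\delta}(c,d)\;p_{\alpha\phi}(a,f)\;p_\epsilon(e)\bigr)^{1/3}.
\]
We suppress the dependence of $w$, $M$ and $J$ on the diagrams. Multiplying \eqref{eq:main} by the factor $k!\,(\vp_\alpha(a)\vp_\delta(d))^{1/3}$ turns it into
\begin{equation}\label{eq:star}
 w(t)\le\sum_{\gamma,\epsilon,\phi}J\,M(t).
\end{equation}
The two inequalities are equivalent, since both left sides vanish when this factor does.

Equip $\mathcal U=\Mat_n(\mathbb C)^3$ with the inner product $\ip uv=\sum_j\Tr u_j^*v_j$, and let $G$ act by $gu=(g_1u_1,g_2u_2,g_3u_3)$. For $u\in\mathcal U$, let $t_u\in\Tetra^+(n)$ be the spectra of the tetrahedron spanned by
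\[
 A=u_1u_1^*,\qquad B=u_2u_2^*,\qquad D=u_3u_3^* .
\]
Every point of $\Tetra^+(n)$ has this form. Identify the $V$-isotypic subspace of $\mathcal U^{\ot k}$ with $V\ot W$, where $G$, $P$ and $Q$ act on the first factor. Let $\xi_u\in V\ot W$ be the orthogonal projection of $u^{\ot k}$ onto this subspace. Note that $g\xi_u=\xi_{gu}$.

\begin{prop}\label{prop:key}
Let $\Lambda$ have degree $k$ and write $t_u=(a,b,c,d,e,f)$. Then $\norm{\xi_u}^2=w(t_u)$ and
\begin{equation}\label{eq:short}
 \norm{P\xi_u}^2\le\min\{p_{\gamma\delta}(c,d),\,p_\epsilon(e)\},\qquad
 \norm{Q\xi_u}^2\le\min\{p_{\alpha\phi}(a,f),\,p_\epsilon(e)\}.
\end{equation}
Consequently,
\begin{equation}\label{eq:key}
 \abs{\ip{P\xi_u}{Q\xi_u}}\le J\,\norm{P\xi_u}\,\norm{Q\xi_u}\le J\,M(t_u).
\end{equation}
\end{prop}

\begin{proof}
We have $\ip{u^{\ot k}}{g\,u^{\ot k}}=(\Tr g_1A+\Tr g_2B+\Tr g_3D)^k$, so Lemma~\ref{lem:iso} gives $\norm{\xi_u}^2=w(t_u)$. On the subgroups $\{g_1=g_2\}$, $\{g_2=g_3\}$ and $\{g_1=g_2=g_3\}$ the same function equals
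\[
 (\Tr g_1C+\Tr g_3D)^k,\qquad(\Tr g_1A+\Tr g_2F)^k,\qquad(\Tr g_1E)^k .
\]
Consider the isotypic subspaces of $\mathcal U^{\ot k}$ of types $(\gamma,\delta)$, $(\alpha,\phi)$ and $\epsilon$ for these three subgroups. By Lemma~\ref{lem:iso} again, the projections of $u^{\ot k}$ onto them have squared norms $p_{\gamma\delta}(c,d)$, $p_{\alpha\phi}(a,f)$ and $p_\epsilon(e)$. Now $P\xi_u$ is the projection of $u^{\ot k}$ onto $\im P\ot W$, which lies in the first and third of these subspaces. Likewise $\im Q\ot W$ lies in the second and third. This proves \eqref{eq:short}.

For \eqref{eq:key}, write $\ip{P\xi_u}{Q\xi_u}=\ip{P\xi_u}{(PQ)Q\xi_u}$, and apply $\min\{x,y\}\le x^{2/3}y^{1/3}$ to both bounds in \eqref{eq:short}.
\end{proof}

\subsection{Necessary conditions}
If $t\in\Tetra^+(n)$, choose $u$ with $t_u=t$. By \eqref{eq:PQ} and Proposition~\ref{prop:key},
\begin{equation}\label{eq:nec}
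 w(t)=\norm{\xi_u}^2=\sum_{\gamma,\epsilon,\phi}\ip{P\xi_u}{Q\xi_u}\le\sum_{\gamma,\epsilon,\phi}J\,M(t),
\end{equation}
which is \eqref{eq:star}.

\subsection{Distance bound \& sufficiency}
Necessity came from summing \eqref{eq:key} over diagrams. The converse comes from averaging it over $G$.

\begin{prop}\label{prop:term}
Let $t\in(\Rp)^6$ obey the trace conditions with $\Tr e=1$, and let $\Lambda$ have degree $k$. Then
\[
 w(t)\,J\,M(t)\le N_{\alpha\beta\delta}^2\,N_{\gamma\epsilon\phi}\,\exp\bigl(-\tfrac k{12}\dist(t)^2\bigr).
\]
\end{prop}

\begin{proof}
We may assume $J>0$. Take $u=(\diag\sqrt a,\diag\sqrt b,\diag\sqrt d)$, so that $\norm{\xi_u}^2=w(t)$. Since $V$ is irreducible, the Haar average of $g^{-1}PQg$ is the scalar $\Tr_V(PQ)/N_{\alpha\beta\delta}$. Moreover $\Tr_V(PQ)=\Tr_V\bigl((PQ)^*PQ\bigr)\ge J^2$. Together with \eqref{eq:key}, this gives
\[
 \frac{J^2\,w(t)}{N_{\alpha\beta\delta}}\le\int_G\ip{P\xi_{gu}}{Q\xi_{gu}}\,dg\le J\,\max_{g\in G}M(t_{gu}).
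\]
Hence $w(t)\,J\le N_{\alpha\beta\delta}\,M(t')$ for some $t'=t_{gu}=(a,b,c',d,e',f')\in\Tetra^+(n)$. By the trace conditions, $(c,d)$, $(a,f)$, $e$ and their counterparts in $t'$ all have total trace one. Applying Lemma~\ref{lem:sep} to each of the three factors of $M$, we obtain
\[
 M(t)\,M(t')\le(N_{\alpha\delta}N_{\gamma\epsilon\phi})^{2/3}
 \exp\Bigl(-\tfrac k{12}\bigl(\norm{c-c'}_1^2+\norm{f-f'}_1^2+\norm{e-e'}_1^2\bigr)\Bigr).
\]
The prefactor is at most $N_{\alpha\beta\delta}N_{\gamma\epsilon\phi}$, and the sum of squares is at least $\dist(t)^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $\Tr e=0$, then $t=0\in\Tetra^+(n)$. Otherwise we may assume $\Tr e=1$, because \eqref{eq:star} and \eqref{eq:dist} are homogeneous in $t$. Suppose that \eqref{eq:star} holds whenever $\abs\alpha+\abs\beta+\abs\delta=k$. Multiplying it by $w(t)$ and using Proposition~\ref{prop:term} and \eqref{eq:count}, we find
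\[
 w(t)^2\le N_{\alpha\beta\delta}^2\,L_k^3\,\exp\bigl(-\tfrac k{12}\dist(t)^2\bigr).
\]
Take square roots and sum over these triples $(\alpha,\beta,\delta)$. The numbers $w(t)$ add up to $1$ by \eqref{eq:sum}, and the $N_{\alpha\beta\delta}$ add up to at most $L_k^3$. Thus $1\le L_k^{9/2}\exp(-\frac k{24}\dist(t)^2)$, and so
\begin{equation}\label{eq:final}
 \dist(t)^2\le\frac{108\,\ln L_k}{k}\le\frac{108\,n^2\ln(k+1)}{k}.
\end{equation}
This is \eqref{eq:dist}. If \eqref{eq:star} holds in every degree, letting $k\to\infty$ gives $\dist(t)=0$, that is, $t\in\Tetra^+(n)$.
\end{proof}

\begin{rem}
Only $m=\binom{n+1}2$ of the multiplicities that determine a tableau can be non-zero, and their sum is at most $k$. Hence $L_k\le\binom{k+m}m$, and the first inequality in \eqref{eq:final} gives $\dist(t)^2\le108\,\frac mk\bigl(1+\ln(1+\frac km)\bigr)$. A fixed accuracy is therefore reached in degree $O(n^2)$, whereas \eqref{eq:dist} requires degree of order $n^2\ln n$.
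\end{rem}

\section{Asymptotics of \texorpdfstring{$U(n)$ $6j$}{U(n) 6j} symbols}\label{sec:asym}

We now prove Theorem~\ref{thm:asym}, normalizing $\Tr e=1$. Implied constants may depend on $n$. Both parts use the following estimate.

\begin{lem}\label{lem:peak}
If $\lambda$ is a tuple of at most three diagrams and $\abs\lambda=k\ge1$, then $p_\lambda(\lambda/k)\ge(k+1)^{-O(1)}$.
\end{lem}

\begin{proof}
In a row of length $\ell\le k$, the $j$th box has hook length at most $\ell-j+n$. By Stirling's formula, the hook lengths in that row have product at most
\[
 \ell!\,\tbinom{\ell+n-1}{n-1}\le3(k+1)^n\,\ell^\ell\exp(-\ell).
\]
Bound each Schur polynomial below by its leading monomial, and use $k!\ge k^k\exp(-k)$. With $\ell$ running over the at most $3n$ row lengths of $\lambda$, which add up to $k$, we get
\[
 p_\lambda(\lambda/k)\ge k!\prod_\ell\frac{(\ell/k)^\ell}{3(k+1)^n\,\ell^\ell\exp(-\ell)}\ge\bigl(3(k+1)^n\bigr)^{-3n}.\qedhere
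\]
\end{proof}

\subsection{Inverse polynomial lower bound}
Let $t=t_u$ and $\rho=\rank e$. By \eqref{eq:nec} and \eqref{eq:sum}, the numbers $\ip{P\xi_u}{Q\xi_u}$ add up to $1$ as $\Lambda$ runs over the sextuples of degree $k$. All six matrices lie between $0$ and $E$, so they have rank at most $\rho$. By Proposition~\ref{prop:key}, a term therefore vanishes if one of its diagrams has more than $\rho$ rows. At most $(k+1)^{6\rho}$ terms remain, and for some $\Lambda_k$ we have
\[
 (k+1)^{-6\rho}\le\abs{\ip{P\xi_u}{Q\xi_u}}\le J(\Lambda_k)\,\norm{P\xi_u}\,\norm{Q\xi_u}.
\]
Each factor on the right is at most $1$, hence at least $(k+1)^{-6\rho}$. This proves the bound on $J(\Lambda_k)$. By Proposition~\ref{prop:key}, it also shows that $p_\lambda(x)\ge(k+1)^{-12\rho}$ when $p_\lambda(x)$ is any of $p_{\alpha\beta\delta}(a,b,d)$, $p_{\gamma\delta}(c,d)$, $p_{\alpha\phi}(a,f)$ and $p_\epsilon(e)$. Lemma~\ref{lem:sep} with $y=\lambda/k$, together with Lemma~\ref{lem:peak} and \eqref{eq:count}, now gives $\norm{x-\lambda/k}_1^2=O(\ln(k+1)/k)$. Thus $\Lambda_k/k\to t$.

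\subsection{Exponential upper bound}
If $\Lambda$ has degree $h\ge1$, then $\Lambda/h$ obeys the trace conditions, and Proposition~\ref{prop:term} applies to it. Lemma~\ref{lem:peak} bounds $w(\Lambda/h)$ and $M(\Lambda/h)$ from below, and \eqref{eq:count} bounds the dimensions, so
\begin{equation}\label{eq:decay}
 J(\Lambda)\le(h+1)^{O(1)}\exp\bigl(-\tfrac h{12}\dist(\Lambda/h)^2\bigr).
\end{equation}
Now let $\Lambda_k/k\to t\notin\Tetra^+(n)$ and put $h_k=\abs{\epsilon_k}$. Either $J(\Lambda_k)=0$ or $\Lambda_k$ has degree $h_k$. Since $h_k/k\to1$ and $\dist(\Lambda_k/h_k)\to\dist(t)>0$, the claim follows from \eqref{eq:decay} for any $0<\kappa<\dist(t)^2/12$. \qed

\begin{thebibliography}{99}

\bibitem{Horn} A. Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. \textbf{12} (1962), 225--241.

\bibitem{Kly} A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. \textbf{4} (1998), 419--445.

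\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{MPW} A. Moitra, A. Postnikov and D. Woodruff, \emph{Honeycombs and sums of Hermitian matrices, revisited}, arXiv:2607.06710 (2026).

\bibitem{ACF} A. Alekseev, M. Christandl and T. C. Fraser, \emph{The tetrahedral Horn problem and asymptotics of $U(n)$ $6j$ symbols}, arXiv:2510.04877 (2025).

\bibitem{CSW} M. Christandl, M. B. \c Sahino\u glu and M. Walter, \emph{Recoupling coefficients and quantum entropies}, Ann. Henri Poincar\'e \textbf{19} (2018), 385--410; arXiv:1210.0463.

\bibitem{Rob} J. Roberts, \emph{Classical $6j$-symbols and the tetrahedron}, Geom. Topol. \textbf{3} (1999), 21--66.

\bibitem{ABGL} A. Alekseev, A. Berenstein, A. Gurenkova and Y. Li, \emph{Multiple Horn problems for planar networks and invertible matrices}, arXiv:2503.05277 (2025).

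\bibitem{Chr} M. Christandl, \emph{A quantum information-theoretic proof of the relation between Horn's problem and the Littlewood--Richardson coefficients}, arXiv:0804.1712 (2008).

\bibitem{BV} V. Baldoni and M. Vergne, \emph{Multiplicity of compact group representations and applications to Kronecker coefficients}, arXiv:1506.02472 (2015).

\bibitem{BCV} A. Botero, M. Christandl and P. Vrana, \emph{Large deviation principle for moment map estimation}, arXiv:2004.14504 (2020).

\bibitem{FW} C. Franks and M. Walter, \emph{Minimal length in an orbit closure as a semiclassical limit}, arXiv:2004.14872 (2020).

\bibitem{KW} M. Keyl and R. F. Werner, \emph{Estimating the spectrum of a density operator}, Phys. Rev. A \textbf{64} (2001), 052311.

\bibitem{HM} M. Hayashi and K. Matsumoto, \emph{Quantum universal variable-length source coding}, Phys. Rev. A \textbf{66} (2002), 022311.

\bibitem{CM} M. Christandl and G. Mitchison, \emph{The spectra of quantum states and the Kronecker coefficients of the symmetric group}, Comm. Math. Phys. \textbf{261} (2006), 789--797.

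\bibitem{FG} C. A. Fuchs and J. van de Graaf, \emph{Cryptographic distinguishability measures for quantum-mechanical states}, IEEE Trans. Inform. Theory \textbf{45} (1999), 1216--1227.

\bibitem{Sta} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
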